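\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\om}{\omega}
\newcommand{\omo}{\omega_1}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}

\title{Hereditarily $\alpha_3$-FU does not imply bisequential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC an almost disjoint family that is hereditarily
$\alpha_3$-FU but not bisequential. This settles a question of Gruenhage
from 2006, to which Corral and Hru\v{s}\'ak had found counterexamples
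under additional hypotheses. A family is said to have a convergence
property when the one-point compactification of its $\Psi$-space has it,
and FU stands for Fr\'echet--Urysohn. Our family has size $\mathfrak b$,
and none of its subfamilies of that size is bisequential. The convergent
sequences are found using reserved intervals and trace bounds like those
of Pelayo-G\'omez's solution of Roitman's problem. If
$\mathfrak b=\omega_1$, the example survives in every outer model that
keeps a prescribed family of $\omega_1$ functions unbounded. We also
lower its size to $\mathfrak t$, and strengthen $\alpha_3$ to $\alpha_1$
when $\mathfrak t<\mathfrak b$.
\end{abstract}

\maketitle

\section{Introduction}

An infinite family $\A$ of infinite subsets of a countable set $E$ is
\emph{almost disjoint} if any two of its members have finite
intersection. The space $\Psi(\A)=E\cup\A$ has the points of $E$
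isolated, and the sets $\{A\}\cup(A\setminus F)$, with $F$ finite, form
a base at $A\in\A$. Let $K(\A)=\Psi(\A)\cup\{\infty\}$ be its one-point
compactification. We attribute a topological property to $\A$ when
$K(\A)$ has it.

A space is \emph{Fr\'echet} if every point in the closure of a set is
the limit of a sequence from that set. It is $\alpha_3$ if, whenever
countably infinite sets $X_n$, $n\in\om$, converge to a point $z$, some
set converging to $z$ has infinite intersection with infinitely many
$X_n$. Requiring infinite intersection with every $X_n$ defines
$\alpha_2$, and requiring almost all points of every $X_n$ defines
$\alpha_1$. Fr\'echet $\alpha_i$ spaces are called \emph{$\alpha_i$-FU}.
A space is \emph{bisequential} \cite{M72} if every ultrafilter
converging to a point $z$ has members $U_n$, $n\in\om$, such that each
neighborhood of $z$ includes some $U_n$.

These properties govern the behavior of Fr\'echet spaces in products.
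Simon found two Fr\'echet spaces of the form $K(\A)$ whose product is not
Fr\'echet \cite{S80}. On the other hand, Arhangel'skii proved that the
product of an $\alpha_3$-FU space with a regular countably compact
Fr\'echet space is Fr\'echet, and that bisequential spaces are
$\alpha_3$-FU \cite{A79}. Bisequentiality passes to subfamilies, so a
bisequential family is \emph{hereditarily $\alpha_3$-FU}: all its
infinite subfamilies are $\alpha_3$-FU. Gruenhage asked whether,
conversely, every $\alpha_3$-FU family, or at least every hereditarily
$\alpha_3$-FU family, is bisequential \cite{G06}; see also \cite{CH20}.
Both versions fail outright. Recall that $\bb$ is the least size of a
subset of $\om^\om$ that is unbounded under eventual domination.

\begin{theorem}\label{thm:main}
In ZFC, there is a hereditarily $\alpha_3$-FU almost disjoint family of
size $\bb$ that has no bisequential subfamily of size $\bb$.
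\end{theorem}

Thus good behavior in products does not imply bisequentiality even for
the simplest separable compact spaces.

\begin{corollary}\label{cor:product}
There is a separable scattered compact space, with a single point in its
second derived set, that is not bisequential although its product with
every regular countably compact Fr\'echet space is Fr\'echet.
\end{corollary}

\begin{proof}
Take $K(\A)$ for the family of Theorem~\ref{thm:main}, and apply the
product theorem of Arhangel'skii quoted above.
\end{proof}

The closest earlier work is that of Corral and Hru\v{s}\'ak \cite{CH20}.
They constructed hereditarily $\alpha_3$-FU families that are not
bisequential from several additional hypotheses, among them
$\mathfrak s\leq\bb$, $\mathfrak c\leq\om_2$ and the guessing principle
$\diamondsuit(\bb)$. This left open whether a positive answer to
Gruenhage's question is consistent. Chen-Mertens, Corral-Rojas and
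Szeptycki later used an almost disjoint family to obtain, in ZFC, a
countable absolutely Fr\'echet space that is not bisequential
\cite{CCS23}. That result concerns a different strengthening of the
Fr\'echet property.

Our method resembles Pelayo-G\'omez's proof that $\dd=\omo$ implies
$\mathfrak a=\omo$ \cite{P26}, which also removed a guessing principle
from a construction of an almost disjoint family. In that proof, a new
set is made almost disjoint from a list of sets by cutting the list in
two. A first function from a dominating family determines the cut, and
the sets beyond it are avoided by working inside reserved intervals. A
second function then bounds the traces of the sets before the cut. We
use two similar steps to produce sequences converging to $\infty$.

In \cite{P26} the reservations are maintained by a recursion whose
stages must be countable. Ours are built into the
underlying set. We start from infinite sets $x_\xi\subseteq\om$,
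$\xi<\bb$, each much sparser than its predecessors. A point of $E$ lists
finitely many possible initial segments of such sets, and it belongs to
$A_\xi$ if one of them is an initial segment of $x_\xi$. The point also
carries two intervals, each containing two elements of every listed
segment. If one of these intervals is a distant interval missed by
$x_\xi$, then the point lies outside any given $A_\eta$ with $\eta>\xi$.
So the gaps of $x_\xi$ are reserved against all later members at once.
Unboundedness supplies a $\xi$ with enough gaps, and the traces of the
fewer than $\bb$ remaining members have a common bound.

The failure of bisequentiality comes from a Luzin-type property: the
unions of finitely many subfamilies of size $\bb$ always have infinite
intersection. We prove this by extending finite initial segments in
turn, as in Todorcevic's theory of oscillations \cite{T89}. Points that
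list a single segment give a variant of the Cantor tree, whose
convergence properties were studied by Nyikos \cite{N89}.

Since each $A_\xi$ is defined arithmetically from $x_\xi$, the example
is hard to destroy. By an \emph{outer model} we mean a transitive model
of ZFC that includes the ground model and has the same ordinals.

\begin{theorem}[Preservation]\label{thm:preservation}
Let $D\subseteq\om^\om$ be an unbounded family of size $\bb$. The family
of Theorem~\ref{thm:main} can be chosen to keep its properties in every
outer model in which $D$ is unbounded and $\bb$ is the same ordinal. If
$\bb=\omo$, it is enough that $D$ remain unbounded.
\end{theorem}

In particular, under $\dd=\omo$ some example survives every forcing that
adds no dominating real. We also show that the size of the example can
be lowered to the tower number $\ttt$, and that it can be made
$\alpha_1$-FU when $\ttt<\bb$ (Theorem~\ref{thm:tower}). We do not know
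whether ZFC provides an $\alpha_2$-FU example.

Section~\ref{sec:prelim} introduces the sets $x_\xi$ and the trace
bound. The family is defined and analyzed in
Section~\ref{sec:construction}. Theorems~\ref{thm:main}
and~\ref{thm:preservation} are proved in Section~\ref{sec:convergence},
and the smaller example is given in Section~\ref{sec:tower}.

\section{Gaps and traces}\label{sec:prelim}

Intervals are intervals of natural numbers. We use the standard facts
that $\ttt$ and $\bb$ are regular and $\omo\leq\ttt\leq\bb$ \cite{B10}.
For an almost disjoint family $\A$ on $E$, let $\I(\A)$ be the ideal
generated by $\A$ and the finite sets. Let $\A^\perp$ consist of the
infinite subsets of $E$ that have finite intersection with every member
of $\A$.

For infinite $x,y\subseteq\om$, write $x\ll y$ if there is $N\in\om$
such that
\begin{equation}\label{eq:ll}
 x\cap(p,q)\ne\varnothing
 \qquad\text{whenever } p,q\in y \text{ and } N\leq p<q.
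\end{equation}
Taking $p$ and $q$ consecutive in $y$ shows that $x\ll y$ implies
$x\ne y$.

Fix an unbounded family $D=\{f_\xi:\xi<\bb\}$. Choose infinite sets
$x_\xi\subseteq\om$, $\xi<\bb$, such that
\begin{equation}\label{eq:chain}
 x_\xi\ll x_\eta\quad(\xi<\eta<\bb),\qquad
 x_\xi(n)\geq f_\xi(n)\quad(\xi<\bb,\ n\in\om),
\end{equation}
where $x(0)<x(1)<\cdots$ enumerates $x$. This is done by recursion. At
stage $\eta$, the functions $p\mapsto\min(x_\xi\setminus[0,p])$,
$\xi<\eta$, are eventually dominated by a single function $g$. It
suffices to choose the elements of $x_\eta$ so that
$x_\eta(n)\geq f_\eta(n)$ and $x_\eta(n+1)>g(x_\eta(n))$ for all $n$.

\begin{lemma}\label{lem:gaps}
Let $I_j$, $j\in\om$, be nonempty finite intervals with
$\min I_j\to\infty$. For all sufficiently large $\eta<\bb$, the set
$x_\eta$ misses $I_j$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Choose a strictly increasing $h\in\om^\om$ such that each interval
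$(p,h(p))$ includes two disjoint intervals of the given sequence. If
$x(n+1)\leq h(x(n))$ for almost all $n$, then $x(n)\leq h^{2n}(0)$ for
almost all $n$, where $h^{2n}$ is an iterate of $h$. Since $D$ is
unbounded, \eqref{eq:chain} therefore gives $\xi$ such that $x_\xi$
misses $(p,h(p))$ for infinitely many $p$. Let $\eta>\xi$. For every
sufficiently large such $p$, the interval $(p,h(p))$ contains at most
one point of $x_\eta$, by \eqref{eq:ll}. Hence $x_\eta$ misses one of
the two intervals inside it.
\end{proof}

The second step of our argument is the usual bound on traces.

\begin{lemma}\label{lem:traces}
Let $X_n$, $n\in\om$, be subsets of a countable set. Let $\C$ be a
family of fewer than $\bb$ sets, each having finite intersection with
every $X_n$. There are finite sets $F_n$ such that
$\bigcup_n(X_n\setminus F_n)$ has finite intersection with every member
of $\C$.
\end{lemma}

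\begin{proof}
We may assume that $X_n\subseteq\om$. The \emph{trace} of $C\in\C$ is
the function sending $n$ to the least $r$ with
$C\cap X_n\subseteq[0,r)$. Let $g$ eventually dominate all these traces,
and put $F_n=[0,g(n))$. Each $C\in\C$ misses $X_n\setminus F_n$ for
almost all $n$, and has finite intersection with each of the others.
\end{proof}

\section{The construction}\label{sec:construction}

Let $\kappa$ be a regular uncountable cardinal. Given an almost disjoint
family $\{A_\xi:\xi<\kappa\}$, listed without repetitions, put
$W_S=\bigcup_{\xi\in S}A_\xi$ for $S\subseteq\kappa$. We consider two
properties of such a family on a countable set $E$.
\begin{enumerate}
\item[(R)] For all infinite sets $X_n\subseteq E$, $n\in\om$, there is
$Z\subseteq E$ such that $Z\cap X_n$ is infinite for infinitely many
$n$, while $Z\cap A_\xi$ is infinite for fewer than $\bb$ indices $\xi$.
\item[(L)] For every $k\geq1$ and all unbounded
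$S_1,\ldots,S_k\subseteq\kappa$, the set
$W_{S_1}\cap\cdots\cap W_{S_k}$ is infinite.
\end{enumerate}
The first will provide convergent sequences, and the second will rule
out bisequentiality. The main task is to have both at once.

\begin{lemma}[Construction lemma]\label{lem:construction}
There is an almost disjoint family $\A=\{A_\xi:\xi<\bb\}$ of $\bb$
distinct sets that satisfies \textup{(R)} and \textup{(L)}.
\end{lemma}

For a finite set $t\subseteq\om$ with at least two elements, let
$J(t)=[p,q]$, where $p<q$ are its two largest elements. Let $E$ consist
of all tuples
\[
 e=(k,\ell,m;t_1,\ldots,t_k),\qquad
 1\leq k\leq\ell\leq m<\om,\quad t_i\subseteq[0,m),
\]
such that
\begin{gather}
 |t_i\cap[k,\ell)|\geq2\quad\text{and}\quad|t_i\cap[\ell,m)|\geq2
 \qquad(1\leq i\leq k),\label{eq:windows}\\
 J(t_i)\cap t_j=\varnothing\qquad(i\ne j).\label{eq:private}
\end{gather}
We write $k(e)$, $\ell(e)$, $m(e)$ and $t_i(e)$ for the entries of $e$,
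and call $[k,\ell)$ and $[\ell,m)$ its \emph{lower} and \emph{upper
windows}. The function $m$ is finite-to-one on $E$. Define
\[
 A_\xi=\{e\in E:x_\xi\cap[0,m(e))=t_i(e)\text{ for some }i\}.
\]

\begin{lemma}\label{lem:ad}
The sets $A_\xi$ are infinite and have pairwise finite intersections.
\end{lemma}

\begin{proof}
Fix $\ell$ with $|x_\xi\cap[1,\ell)|\geq2$. Then
$(1,\ell,m;x_\xi\cap[0,m))\in A_\xi$ for all large $m$, so $A_\xi$ is
infinite.

Let $\xi<\eta$, and let $N$ witness $x_\xi\ll x_\eta$. For all large
$m$, the sets $s=x_\xi\cap[0,m)$ and $t=x_\eta\cap[0,m)$ are different,
and the two largest elements of $t$ are at least $N$. Then $J(t)$ meets
$s$ by \eqref{eq:ll}. By \eqref{eq:private}, no member of $E$ lists both
$s$ and $t$. Thus $m$ is bounded on $A_\xi\cap A_\eta$, and this set is
finite.
\end{proof}

The next lemma says that the gaps of $x_\xi$ act as reserved intervals.

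\begin{lemma}\label{lem:reserved}
Let $\xi<\eta<\bb$, and let $N$ witness $x_\xi\ll x_\eta$. If a window
of $e\in E$ is disjoint from $x_\xi\cup[0,N)$, then $e\notin A_\eta$.
\end{lemma}

\begin{proof}
If $e\in A_\eta$, the window contains two points of $x_\eta$ by
\eqref{eq:windows}. By \eqref{eq:ll}, it contains a point of $x_\xi$
between them.
\end{proof}

\begin{lemma}\label{lem:R}
The sets $A_\xi$ satisfy \textup{(R)}.
\end{lemma}

\begin{proof}
We are free to replace each $X_n$ by an infinite subset, and to pass to
a subsequence of $\langle X_n:n\in\om\rangle$. By Lemma~\ref{lem:ad}, we
may assume that each $X_n$ has infinite intersection with at most one
$A_\eta$. Let $\xi_0<\bb$ bound the indices $\eta$ that occur in this
way. We may also assume that on each $X_n$ either $\ell$ is
finite-to-one, or both $\ell$ and $k$ are constant; here we use
$k\leq\ell$. After passing to a subsequence, one of the following cases
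holds.

\emph{Case 1: $\ell$ is finite-to-one on every $X_n$.}
Apply Lemma~\ref{lem:gaps}, for each $n$, to the upper windows of the
points of $X_n$. As $\bb$ has uncountable cofinality, there is a single
$\xi<\bb$ for which all the sets
\[
 Z_n=\{e\in X_n:\ell(e)\geq n\text{ and }
        x_\xi\cap[\ell(e),m(e))=\varnothing\}
\]
are infinite. Put $Z=\bigcup_nZ_n$. Then $\ell$ is finite-to-one on $Z$.
For $\eta>\xi$, Lemma~\ref{lem:reserved} shows that $\ell$ is bounded on
$Z\cap A_\eta$, so this set is finite.

\emph{Case 2: $k$ and $\ell$ take constant values $k_n$ and $\ell_n$ on
$X_n$, and $k_n\to\infty$.}
By Lemma~\ref{lem:gaps}, there is $\xi\geq\xi_0$ such that
\[
 M=\{n:x_\xi\cap[k_n,\ell_n)=\varnothing\}
\]
is infinite. Put $Z=\bigcup_{n\in M}X_n$, and let $\eta>\xi$. By
Lemma~\ref{lem:reserved}, applied to lower windows, $A_\eta$ misses
$X_n$ for almost all $n\in M$. Since $\eta>\xi_0$, it has finite
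intersection with every $X_n$. So $Z\cap A_\eta$ is finite.

\emph{Case 3: $k$ takes one constant value on $\bigcup_nX_n$.}
Regard $\tau(e)=(t_1(e),\ldots,t_k(e))$ as a point of the compact
metrizable space $\mathcal P(\om)^k$, and fix a compatible metric. We
may assume that $\tau$ converges along $X_n$ to a point $y_n$, that
$y_n\to y$, and that $\tau(e)$ is within $2^{-n}$ of $y_n$ for all
$e\in X_n$. Put $Z=\bigcup_nX_n$. Along an infinite subset of $Z$ that
has finite intersection with every $X_n$, the function $\tau$ converges
to $y$. Hence every infinite subset of $Z$ has an infinite subset along
which $\tau$ converges to $y$ or to some $y_n$.

Suppose that $Z\cap A_\eta$ is infinite. For some $i$, infinitely many
$e\in Z$ satisfy $t_i(e)=x_\eta\cap[0,m(e))$. Along these points $m(e)$
tends to infinity, so $t_i(e)$ tends to $x_\eta$. Thus $x_\eta$ is a
coordinate of $y$ or of some $y_n$. The sets $x_\eta$ are distinct, so
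this happens for only countably many $\eta$.
\end{proof}

We turn to (L). Let $S\subseteq\bb$ be unbounded. Call a finite set
$t\subseteq\om$ an \emph{$S$-stem} if
\[
 \{\xi\in S:x_\xi\cap[0,m)=t\}
\]
is unbounded in $\bb$ for every $m$ with $t\subseteq[0,m)$.

\begin{lemma}\label{lem:stems}
For every unbounded $S\subseteq\bb$ there is an $S$-stem. If $t$ is an
$S$-stem and $t\subseteq[0,r)$, there is an $S$-stem $t'$ with
$t'\cap[0,r)=t$ and $|t'\setminus t|\geq2$.
\end{lemma}

\begin{proof}
Suppose that there is no $S$-stem. For each finite $t$, choose $h(t)$
such that $t\subseteq[0,h(t))$ and
$\{\xi\in S:x_\xi\cap[0,h(t))=t\}$ is bounded. These countably many sets
have a common bound $\xi_0<\bb$. Choose $n_0<n_1<\cdots$ so that
$n_{j+1}\geq h(t)$ for all $t\subseteq[0,n_j)$. Let $\xi\in S$ be above
$\xi_0$, and put $t=x_\xi\cap[0,n_j)$. Then $x_\xi\cap[0,h(t))$ properly
includes $t$, so $x_\xi$ meets $[n_j,n_{j+1})$. This holds for every $j$
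and for unboundedly many $\xi$, contrary to Lemma~\ref{lem:gaps}.

For the second assertion, unboundedly many $\xi\in S$ satisfy
$x_\xi\cap[0,r)=t$. Hence there are $p,q$ with $r\leq p<q$ for which
\[
 S'=\{\xi\in S:x_\xi\cap[0,q]=t\cup\{p,q\}\}
\]
is unbounded. Let $t'$ be an $S'$-stem. It is also an $S$-stem. It
equals $x_\xi\cap[0,m)$ for some $\xi\in S'$ and some $m>q$, so
$t'\cap[0,q]=t\cup\{p,q\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:construction}]
By Lemmas~\ref{lem:ad} and~\ref{lem:R}, only (L) remains. Let
$S_1,\ldots,S_k\subseteq\bb$ be unbounded. By Lemma~\ref{lem:stems},
choose for each $i$ an $S_i$-stem $s_i$ with at least two elements
outside $[0,k)$. Choose $\ell$ with $s_i\subseteq[0,\ell)$ for all $i$.

We now extend the stems one after another. Put $r_1=\ell$. Given $r_i$,
choose an $S_i$-stem $t_i$ with $t_i\cap[0,r_i)=s_i$ and
$|t_i\setminus s_i|\geq2$, and put $r_{i+1}=\max t_i+1$. Then
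\[
 t_i\subseteq[0,\ell)\cup[r_i,r_{i+1}),\qquad
 J(t_i)\subseteq[r_i,r_{i+1}).
\]
For every $m\geq r_{k+1}$, the tuple $e=(k,\ell,m;t_1,\ldots,t_k)$
therefore satisfies \eqref{eq:windows} and \eqref{eq:private}. Since
$t_i$ is an $S_i$-stem, some $\xi\in S_i$ has $x_\xi\cap[0,m)=t_i$, and
so $e\in W_{S_i}$. Letting $m$ vary gives infinitely many points of
$W_{S_1}\cap\cdots\cap W_{S_k}$.
\end{proof}

\section{Convergence and preservation}\label{sec:convergence}

Let $\B$ be an almost disjoint family on a countable set $E$. Every
point of $K(\B)$ other than $\infty$ has a countable base, so the
Fr\'echet and $\alpha_i$ properties need only be checked at $\infty$.
A set $P\subseteq\Psi(\B)$ has $\infty$ in its closure exactly when
$P\cap\B$ is infinite or $P\cap E\notin\I(\B)$. A countably infinite
such $P$ converges to $\infty$ exactly when $P\cap E$ has finite
intersection with every member of $\B$.

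\begin{lemma}\label{lem:FU}
A family satisfying \textup{(R)} is hereditarily $\alpha_3$-FU.
\end{lemma}

\begin{proof}
Let $\B$ be an infinite subfamily. To verify $\alpha_3$, let the sets
$X_n$ converge to $\infty$. If infinitely many of them contain
infinitely many points of $\B$, then $\bigcup_n(X_n\cap\B)$ is as
required. Otherwise we may assume that $X_n\in\B^\perp$ for all $n$.
Take $Z$ from (R), and let $\C$ consist of the members of $\B$ that have
infinite intersection with $Z$. Then $|\C|<\bb$, so
Lemma~\ref{lem:traces} provides finite sets $F_n$. The set
\[
 Y=Z\cap\bigcup_n(X_n\setminus F_n)
\]
belongs to $\B^\perp$, and $Y\cap X_n$ is infinite whenever $Z\cap X_n$
is.

For the Fr\'echet property, it suffices to find a member of $\B^\perp$
inside a given set $X\subseteq E$ with $X\notin\I(\B)$. If only finitely
many members of $\B$ have infinite intersection with $X$, remove them
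from $X$. Otherwise choose distinct $B_n\in\B$ such that each
$X_n=X\cap B_n$ is infinite. Take $Z$ from (R), and let $\C$ consist of
the members of $\B\setminus\{B_n:n\in\om\}$ that have infinite
intersection with $Z$. Take $F_n$ from Lemma~\ref{lem:traces}. For each
of the infinitely many $n$ for which $Z\cap X_n$ is infinite, choose
\[
 e_n\in(Z\cap X_n)\setminus\Bigl(F_n\cup\bigcup_{i<n}B_i\Bigr).
\]
These points are distinct, and each $B_i$ contains only finitely many of
them. So does each member of $\C$, by the choice of the $F_n$. So does
each remaining member of $\B$, since the points lie in $Z$. Hence they
form a member of $\B^\perp$ inside $X$.
\end{proof}

\begin{lemma}\label{lem:nonbiseq}
If $\A=\{A_\xi:\xi<\kappa\}$ satisfies \textup{(L)}, then no subfamily
of size $\kappa$ is bisequential.
\end{lemma}

\begin{proof}
Let $S_1,\ldots,S_k\subseteq\kappa$ be unbounded, and let $B\in\I(\A)$.
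The set $A_\xi\cap B$ is finite for all but finitely many $\xi$, so it
is one fixed finite set for all $\xi$ in some unbounded $S_0$. Then
$W_{S_0}\cap B$ is finite. Applying (L) to $S_0,\ldots,S_k$, we see that
$(W_{S_1}\cap\cdots\cap W_{S_k})\setminus B$ is nonempty.

Now let $\B=\{A_\xi:\xi\in T\}$, where $T\subseteq\kappa$ is unbounded.
By the preceding paragraph, some ultrafilter $\mathcal U$ on $K(\B)$
contains $W_S$ for every unbounded $S$, and $E\setminus B$ for every
$B\in\I(\A)$. It converges to $\infty$. Suppose that sets
$U_n\in\mathcal U$ witness bisequentiality. For each $\xi\in T$, some
$U_n$ lies in the neighborhood $K(\B)\setminus(A_\xi\cup\{A_\xi\})$ of
$\infty$. One $n$ serves all $\xi$ in an unbounded set $S\subseteq T$.
Then $U_n\cap W_S=\varnothing$, although both sets belong to
$\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}
and~\ref{thm:preservation}]
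Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:construction},
\ref{lem:FU} and~\ref{lem:nonbiseq}.

For Theorem~\ref{thm:preservation}, use the given family $D$ to choose
the sets $x_\xi$. Let $V'$ be an outer model in which $D$ is unbounded
and $\bb$ is unchanged. Condition \eqref{eq:chain} and the definitions
of $E$ and $A_\xi$ are absolute. Our proofs used only \eqref{eq:chain},
the unboundedness of $D$, and the fact that the sequence has length
$\bb$. They therefore apply in $V'$ to the same family.

Finally, suppose that $\bb=\omo$ in the ground model and that $D$ is
unbounded in $V'$. Then $D$ is uncountable in $V'$. So $\omo$ is
preserved, and $D$ witnesses $\bb=\omo$ in $V'$.
\end{proof}

\section{A family of size $\ttt$}\label{sec:tower}

When $\ttt<\bb$, a tower can replace the unbounded family. The resulting
example is so small that the trace bound alone gives its convergence
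properties. Towers were used in a similar spirit by Todorcevic and
Veli\v{c}kovi\'c to build partitions without large homogeneous sets
\cite{TV87}.

\begin{theorem}\label{thm:tower}
In ZFC, there is a hereditarily $\alpha_3$-FU almost disjoint family of
size $\ttt$ that has no bisequential subfamily of size $\ttt$. If
$\ttt<\bb$, it can be chosen hereditarily $\alpha_1$-FU.
\end{theorem}

\begin{proof}
If $\ttt=\bb$, this is Theorem~\ref{thm:main}. Assume $\ttt<\bb$. Fix
distinct infinite sets $y_\xi\subseteq\om$, $\xi<\ttt$, that decrease
modulo finite sets and have no infinite pseudo-intersection. The
functions $p\mapsto\min(y_\xi\setminus[0,p])$ have a common eventual
bound. Hence there are $0=m_0<m_1<\cdots$ such that each $y_\xi$ meets
almost all of the intervals $I_n=[m_n,m_{n+1})$.

Let $E$ now consist of the tuples $(n;t_1,\ldots,t_k)$ such that
$k\geq1$, $t_i\subseteq[0,m_{n+1})$, and
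$t_i\cap I_n\not\subseteq t_j\cap I_n$ for $i\ne j$. There are finitely
many such tuples for each $n$. Let $A_\xi$ consist of those in which
some $t_i$ equals $y_\xi\cap[0,m_{n+1})$. The tuples with $k=1$ show
that $A_\xi$ is infinite. If $\xi<\eta$ and $n$ is large, then $y_\xi$
and $y_\eta$ differ below $m_{n+1}$, while
$y_\eta\cap I_n\subseteq y_\xi\cap I_n$. So $A_\xi\cap A_\eta$ is
finite.

The family has size less than $\bb$, so (R) holds with $Z=E$. By
Lemma~\ref{lem:FU}, it is hereditarily $\alpha_3$-FU. Let $\B$ be an
infinite subfamily, and let the sets $X_n$ converge to $\infty$ in
$K(\B)$. Lemma~\ref{lem:traces}, applied to $\C=\B$ and the sets
$X_n\cap E$, gives finite sets $F_n$ such that
$\bigcup_n(X_n\setminus F_n)$ converges to $\infty$. Thus $\B$ is
$\alpha_1$.

By Lemma~\ref{lem:nonbiseq}, it remains to verify (L). Let
$S_1,\ldots,S_k\subseteq\ttt$ be unbounded. For each $n$, attempt the
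following $k$ steps. At step $r$, points
$p_1(n),\ldots,p_{r-1}(n)\in I_n$ have been chosen, and $r-1$ of the
indices $1,\ldots,k$ have been used. Call $(i,\xi)$ \emph{eligible} if
$i$ is unused, $\xi\in S_i$, and $y_\xi\cap I_n$ is nonempty and
contains none of these points. If there is no eligible pair, stop.
Otherwise choose one for which $|y_\xi\cap I_n|$ is least, mark $i$ as
used, put $u_r(n)=y_\xi\cap I_n$, and choose $p_r(n)\in u_r(n)$.

We show by induction on $r\leq k$ that $r$ steps succeed for infinitely
many $n$. Suppose that this holds for some $r<k$. Take an infinite set
$M$ of such $n$ on which a fixed index $i$ is still unused. For
$j=1,\ldots,r$ in turn, the infinite set $\{p_j(n):n\in M\}$ is not a
pseudo-intersection of the tower. So we may shrink $M$ to an infinite
set and find $\xi_j$ with $p_j(n)\notin y_{\xi_j}$ for all $n\in M$.
Choose $\xi\in S_i$ above all the $\xi_j$. Then $(i,\xi)$ is eligible at
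step $r+1$ for almost all $n\in M$.

Fix $n$ for which all $k$ steps succeed, and let $r<s\leq k$. The pair
chosen at step $s$ was already eligible at step $r$, so
$|u_r(n)|\leq|u_s(n)|$. Also $p_r(n)\in u_r(n)\setminus u_s(n)$. Hence
neither of $u_r(n)$ and $u_s(n)$ includes the other. The sets
$y_\xi\cap[0,m_{n+1})$ for the $k$ chosen pairs $(i,\xi)$ therefore
form, together with $n$, a point of $W_{S_1}\cap\cdots\cap W_{S_k}$.
There are infinitely many such $n$, which proves (L).
\end{proof}

Some hypothesis is needed for the second assertion of
Theorem~\ref{thm:tower}. Dow and Stepr\=ans proved it consistent that
every countable $\alpha_1$-FU space is first countable \cite{DS92}. In
their model, if $\A$ is $\alpha_1$-FU, then the subspace
$E\cup\{\infty\}$ of $K(\A)$ is first countable. So $\I(\A)$ is
countably generated, $\A$ is countable, and $K(\A)$ is metrizable.

\medskip
\noindent\textbf{Use of AI.}
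The arguments and the text of this paper were produced by an AI system.

\begin{thebibliography}{99}

\bibitem{A79}
A.~V. Arhangel'skii, \emph{The frequency spectrum of a topological space
and the product operation}, Trudy Moskov. Mat. Obshch. \textbf{40}
(1979), 171--206.

\bibitem{B10}
A.~Blass, \emph{Combinatorial cardinal characteristics of the
continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{CCS23}
W.~Chen-Mertens, C.~Corral-Rojas and P.~Szeptycki, \emph{Strong
Fr\'echet properties of spaces constructed from squares and AD
families}, Appl. Gen. Topol. \textbf{24} (2023).

\bibitem{CH20}
C.~Corral and M.~Hru\v{s}\'ak, \emph{Fr\'echet-like properties and
almost disjoint families}, Topology Appl. \textbf{277} (2020), 107216.

\bibitem{DS92}
A.~Dow and J.~Stepr\=ans, \emph{Countable Fr\'echet $\alpha_1$-spaces
may be first countable}, Arch. Math. Logic \textbf{32} (1992), 33--50.

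\bibitem{G06}
G.~Gruenhage, \emph{Products of Fr\'echet spaces}, Topology Proc.
\textbf{30} (2006), 475--499.

\bibitem{M72}
E.~Michael, \emph{A quintuple quotient quest}, General Topology Appl.
\textbf{2} (1972), 91--138.

\bibitem{N89}
P.~J. Nyikos, \emph{The Cantor tree and the Fr\'echet--Urysohn
property}, Ann. New York Acad. Sci. \textbf{552} (1989), 109--123.

\bibitem{P26}
J.~de~J. Pelayo-G\'omez, \emph{$\mathfrak d=\omega_1$ implies
$\mathfrak a=\omega_1$}, arXiv:2610.00639, 2026.

\bibitem{S80}
P.~Simon, \emph{A compact Fr\'echet space whose square is not
Fr\'echet}, Comment. Math. Univ. Carolin. \textbf{21} (1980), 749--753.

\bibitem{T89}
S.~Todorcevic, \emph{Partition Problems in Topology}, Contemp. Math.
\textbf{84}, Amer. Math. Soc., 1989.

\bibitem{TV87}
S.~Todorcevic and B.~Veli\v{c}kovi\'c, \emph{Martin's axiom and
partitions}, Compositio Math. \textbf{63} (1987), 391--408.

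\end{thebibliography}

\end{document}
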